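\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz}
\usepackage[margin=1.4in, centering]{geometry}
\usepackage{hyperref}
\hypersetup{colorlinks}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Pin}{\mathcal{P}}
\newcommand{\A}{\textnormal{Area}}

\title[On edge area transferal]{On edge area transferal for simplicial complexes via unique factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Borges, Foster, Ou, Palsson and Romero Acosta showed that Falconer type results pass from the edge lengths of a $2$-dimensional simplicial complex to its triangle areas, provided that each triangle can be assigned one of its edges, injectively, without using all three edges of any triangle. Their proof brings a minor of the Jacobian of Heron's formula to triangular form. We give a proof of a few lines that instead counts irreducible factors in a hypothetical kernel vector. The same count extends the theorem to pinned complexes, with arbitrary positive lengths on the pinned edges.
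\end{abstract}

\maketitle

\section{Introduction}

Falconer \cite{Falconer85} asked which lower bound on the Hausdorff dimension of a compact set $E\subset\R^d$ forces the distances between its points to fill a set of positive Lebesgue measure. A proof that the conjectured bound $\frac d2$ suffices has recently been announced \cite{OpenAI26}. The question also makes sense for several distances at once. For a graph $G$ with vertex set $\V$ and edge set $\E_1$, put
\[
\Delta^G(E):=\{(|x_v-x_w|)_{\{v,w\}\in\E_1} : x_v\in E\text{ for all }v\in\V\}.
\]
Borges, Foster, Ou, Palsson and Romero Acosta \cite{BFOPR1} proved that this set has positive measure when $G$ is $k$-degenerate, $1\le k<d$, and $\dim(E)>\frac{d+k}{2}$.

One may also replace distances by areas of triangles. For a single triangle in the plane, Grafakos, Greenleaf, Iosevich and Palsson \cite{GGIP15} obtained the threshold $\frac54$, and Shmerkin and Yavicoli \cite{SY25} reached the sharp threshold $1$. Several triangles are described by a simplicial complex $G$ with triangle set $\E_2$, and the object of interest becomes
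\[
(A_\Delta)^G(E):=\{(\A(x_u,x_v,x_w))_{\{u,v,w\}\in\E_2} : x_v\in E\text{ for all }v\in\V\}.
\]

\subsection{Jacobian method}
The authors of \cite{BFOPR1} study this set in \cite{BFOPR2} through the polynomial map $\Phi$, given by Heron's formula, from squared edge lengths to squared areas. They say that \emph{edge area transferal} holds for $G$ if $D\Phi$ has full row rank at some point. In that case every positive measure result for $\Delta^G(E)$ yields one for $(A_\Delta)^G(E)$. The purpose of this note is to give a short proof of their main theorem.

\begin{thm}[{\cite[Theorem 1.1]{BFOPR2}}]\label{thm:main}
Let $G$ be a $2$-dimensional simplicial complex. Suppose that an injective map $f:\E_2\to\E_1$ sends each triangle to one of its own edges, and that every triangle has an edge outside the image of $f$. Then edge area transferal holds for $G$.
\end{thm}

We call the edges in the image of $f$ \emph{selected}. As in \cite[Proposition 3.16]{BFOPR2}, we start from the square submatrix of $D\Phi$ formed by the selected columns, and from the observation that it has at most two nonzero entries per row. The proof in \cite{BFOPR2} then orders the triangles by an algorithm, splits the matrix into blocks, and distinguishes cases according to the last row of each block. It imposes linear relations on the variables to make the cyclic blocks triangular, checks that the diagonal entries survive these relations, and assigns algebraically independent values to the remaining variables.

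One observation replaces all of these steps: the nonzero entries are pairwise non-proportional linear forms. In a polynomial kernel vector, each nonzero coordinate would then force another coordinate to have one more diagonal entry among its factors, which is impossible in a finite vector.

Choosing an extremal coordinate of a kernel vector is the classical way to prove that a strictly diagonally dominant matrix is invertible; see Taussky \cite{Taussky49}. Here a count of factors takes the place of the absolute value. The resulting Lemma \ref{lem:count} is also a form of a familiar fact about gain graphs, namely that a cycle gives a linear dependence only when its gains multiply to $1$; see Zaslavsky \cite{Zaslavsky03}. The contribution of this note is the application of these ideas to Heron's formula.

Since the proof never has to choose values for the variables, it also works when some of them are prescribed.

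\begin{thm}\label{thm:pinned}
Let $G$ and $f$ be as in Theorem \ref{thm:main}, and let $\Pin\subset\V$ be a set of pins that does not contain both endpoints of any selected edge. Then edge area transferal holds for $(G,\Pin)$, whatever positive lengths are given to the edges between pins.
\end{thm}

The pinned criterion of \cite[Proposition 1.2]{BFOPR2} asks that every triangle have an unpinned edge lying in no other triangle. Selecting those edges shows that it is a special case of Theorem \ref{thm:pinned}. Selecting spokes recovers transferal for fans and wheels with pinned rim, which are treated by separate computations in \cite[Section 3]{BFOPR2}. Figure \ref{fig:tetra} shows a pinned complex that is of none of these types.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[every node/.style={font=\small}]
\coordinate (v1) at (0,0);
\coordinate (v3) at (2,0);
\coordinate (v2) at (2,2);
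\coordinate (v4) at (0,2);
\draw[very thick,blue] (v1)--(v3)--(v2)--(v4)--cycle;
\draw[thick] (v3)--(v4);
\draw[thick,magenta] (v1)--(v2);
\fill[magenta] (v1) circle (2.5pt) node[below left] {$v_1$};
\fill[magenta] (v2) circle (2.5pt) node[above right] {$v_2$};
\fill (v3) circle (2.5pt) node[below right] {$v_3$};
\fill (v4) circle (2.5pt) node[above left] {$v_4$};
\node[align=left,anchor=west] at (3.3,1) {
$\{v_1,v_3,v_4\}\mapsto\{v_1,v_3\}$\\
$\{v_1,v_2,v_4\}\mapsto\{v_1,v_4\}$\\
$\{v_2,v_3,v_4\}\mapsto\{v_2,v_4\}$\\
$\{v_1,v_2,v_3\}\mapsto\{v_2,v_3\}$};
\end{tikzpicture}
\caption{The four faces of a tetrahedron with pins at $v_1,v_2$ and selected edges in blue. Every edge lies in two triangles, and Theorem \ref{thm:pinned} applies.}
\label{fig:tetra}
\end{figure}

The matrix $D\Phi$ also appears in the work of Lew, Nevo, Peled and Raz \cite{LNPR} on volume rigidity. Their Conjecture 12 and \cite[Conjecture 1.4]{BFOPR2} predict that Theorem \ref{thm:main} remains true when some triangles have all their edges selected. We do not settle this conjecture; see Remark \ref{rem:three}.

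\subsection*{Organization}
Section \ref{sec:prelim} fixes notation. Section \ref{sec:jacobian} proves the two theorems and, for completeness, the passage from the rank of $D\Phi$ to the size of area sets. No result of \cite{BFOPR1,BFOPR2} is used in the proofs.

\section{Preliminaries on simplicial complexes and areas}\label{sec:prelim}

A \emph{$2$-dimensional simplicial complex} $G=(\V,\E_1,\E_2)$ consists of a finite set $\V$ of vertices, a family $\E_1$ of $2$-element subsets called edges, and a family $\E_2$ of $3$-element subsets called triangles. Every $2$-element subset of a triangle is required to be an edge. Note that two distinct edges lie together in at most one triangle.

Attach to each edge $e$ a variable $t_e$, which stands for its squared length. For a triangle $T$ with edges $a,b,c$, set
\[
\alpha_T:=t_at_b+t_at_c+t_bt_c-\tfrac12\left(t_a^2+t_b^2+t_c^2\right).
\]
By Heron's formula, $\alpha_T$ is $8$ times the squared area of $T$. The \emph{length-to-area map} is $\Phi:=(\alpha_T)_{T\in\E_2}:\R^{\E_1}\to\R^{\E_2}$. The entries of its Jacobian $D\Phi$ are
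\begin{equation}\label{eq:entries}
\frac{\partial\alpha_T}{\partial t_a}=-t_a+t_b+t_c,
\qquad\qquad
\frac{\partial\alpha_T}{\partial t_e}=0\quad\text{for }e\not\subset T.
\end{equation}

\begin{defn}[{\cite[Definition 3.7]{BFOPR2}}]
\emph{Edge area transferal} holds for $G$ if $D\Phi$ has rank $|\E_2|$ at some point of $\R^{\E_1}$.
\end{defn}

Given a set of pins $\Pin\subset\V$, an edge is \emph{pinned} if both of its endpoints are in $\Pin$. The variable of each pinned edge is then replaced by a given positive constant, and $\Phi$ becomes a function of the other variables. Edge area transferal for $(G,\Pin)$ means that the Jacobian of this function has rank $|\E_2|$ at some point.

\section{Jacobian method}\label{sec:jacobian}

\subsection{Length to area transferal}

\begin{lem}\label{lem:count}
Let $M$ be a square matrix of real polynomials with at most two nonzero entries in each row. Suppose that every diagonal entry has degree one and divides no nonzero off-diagonal entry. Then $\det M$ is not the zero polynomial.
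\end{lem}

\begin{proof}
For a nonzero polynomial $q$, let $h(q)$ be the number of its irreducible factors, counted with multiplicity, that are proportional to a diagonal entry of $M$. By unique factorization, $h(qr)=h(q)+h(r)$. By hypothesis, $h$ equals $1$ on diagonal entries and $0$ on nonzero off-diagonal entries.

Suppose $\det M=0$. Solving over the rational functions and clearing denominators, we find a nonzero vector $p$ of polynomials with $Mp=0$. Among its nonzero coordinates, choose $p_i$ with $h(p_i)$ largest. Since $M_{ii}p_i\neq0$, the $i$th equation has exactly one other nonzero term, so
\[
M_{ii}\,p_i=-M_{ij}\,p_j\qquad\text{for some }j\neq i.
\]
Applying $h$ gives $1+h(p_i)=h(p_j)$, contrary to the choice of $i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $f$ is injective,
\begin{equation}\label{eq:minor}
M:=\left(\frac{\partial\alpha_T}{\partial t_{f(S)}}\right)_{T,S\in\E_2}
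\end{equation}
is a square submatrix of $D\Phi$ that uses all the rows. By \eqref{eq:entries}, the nonzero entries in row $T$ correspond to the selected edges of $T$. There are at most two of them, and one is on the diagonal.

Each nonzero entry $M_{TS}$ is a linear form $-t_a+t_b+t_c$, where $a,b,c$ are the edges of $T$ and $a=f(S)$. Even up to a constant factor, this form determines its position: the variables that occur give $T$, and the one whose sign differs from the other two gives $a$, hence $S$. So no nonzero entry divides another. By Lemma \ref{lem:count}, $\det M$ is a nonzero polynomial, and $D\Phi$ has full row rank wherever $\det M\neq0$.
\end{proof}

\begin{rem}\label{rem:three}
Lemma \ref{lem:count} is false for three nonzero entries per row. For instance, the matrix with rows $(x_1,x_2,x_3)$, $(y_1,y_2,y_3)$ and their sum is singular, although its entries are pairwise non-proportional linear forms. A proof of the full conjecture would therefore have to use more about $D\Phi$ than this property.
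\end{rem}

\subsection{Pinned complexes}

\begin{proof}[Proof of Theorem \ref{thm:pinned}]
Substitute the given constants into \eqref{eq:minor}. The selected variables are untouched, so each row still has at most two nonzero entries, and all nonzero entries still have degree one.

A nonzero off-diagonal entry in row $T$ equals $t_a-t_b+t_c$, where $a=f(T)$, the edge $b$ is the other selected edge of $T$, and $t_c$ is a variable or a positive constant. A diagonal entry dividing it would be proportional to it, and so would involve both $t_a$ and $t_b$. Only $T$ contains both $a$ and $b$, so this diagonal entry would be $M_{TT}=-t_a+t_b+t_c$. The coefficients of $t_a$ force the ratio to be $-1$, and then $t_c=0$, which is false. Lemma \ref{lem:count} now shows that $\det M$ is a nonzero polynomial in the unpinned variables.
\end{proof}

\subsection{Positive measure and nonempty interior}

It remains to recall why the rank condition deserves its name. The following standard argument is essentially that of \cite[Section 3]{BFOPR2}. In the pinned case the pins are placed at fixed distinct points of $\R^d$, the other vertices range over $E$, and $\Delta^G(E)$ records only the unpinned edges.

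\begin{prop}\label{prop:measure}
Suppose that edge area transferal holds for a pinned or unpinned complex $G$, and let $E\subset\R^d$ be compact. If $\Delta^G(E)$ has positive Lebesgue measure, then so does $(A_\Delta)^G(E)$. The same is true for nonempty interior.
\end{prop}

\begin{proof}
Call a set \emph{large} if it has positive measure (respectively, nonempty interior). Let $n$ be the number of unpinned edges and let $m=|\E_2|$. Squaring coordinates is a diffeomorphism of the open positive orthant, so the compact set $K\subset\R^n$ of squared length vectors is large.

Some $m\times m$ minor $P$ of $D\Phi$ is a nonzero polynomial. Define $\Psi:\R^n\to\R^m\times\R^{n-m}$ by appending to $\Phi$ the $n-m$ variables whose columns do not occur in this minor, so that $\det D\Psi=\pm P$. The zero set of $P$ is closed and null. Its complement is a countable union of open sets on each of which $\Psi$ is a diffeomorphism onto its image, and one of these meets $K$ in a large set. Hence $\Psi(K)$ is large. Since $\Psi(K)\subset\Phi(K)\times\R^{n-m}$, the set $\Phi(K)$ is large in $\R^m$. Finally, $(A_\Delta)^G(E)$ is the image of $\Phi(K)$ under $s\mapsto\sqrt{s/8}$ in each coordinate, which is again a diffeomorphism of the open positive orthant.
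\end{proof}

\end{document}
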